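\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Lemma}{Lemma}[subsection]
\newtheorem{Case}{Case}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ob}{\operatorname{ob}}

\begin{document}
\title{Rational curves of arbitrary degree on low-degree sections of a general quintic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the strong form of the Clemens conjecture, with no bound on the degree, for three classes of rational curves on a very general quintic threefold $F\subset\PP^4$: curves that lie in a hyperplane; smooth curves that lie on a quadric, or on a cubic with finitely many singular points; and curves, however singular, that lie on a smooth surface of degree at most $15$ in $F$. We show that all these curves have degree at most $11$. Consequently they are finite in number, and each is either smooth with normal bundle $\OO(-1)\oplus\OO(-1)$ or a six-nodal plane quintic.
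\end{abstract}

\section*{Introduction}
According to a conjecture of Clemens \cite{Cl}, a general quintic threefold $F$ carries finitely many rational curves of each degree. Its strong form adds that each curve is smooth with normal bundle $\OO(-1)\oplus\OO(-1)$, apart from the finitely many six-nodal plane quintics found by Vainsencher \cite{Va}.

The conjecture has been verified one degree at a time. Katz \cite{Katz} treated smooth curves of degree $d\le7$, and Nijsse \cite{Ni} and Johnsen--Kleiman \cite{JK} reached $d=9$. Cotterill proved the strong form for $d=10$ in \cite{Co10} and for $d=11$ in \cite{Co11}. Ballico and Fontanari \cite{BF} proved finiteness for smooth curves of degree $12$, and Ballico \cite{Ba} excluded smooth curves of degrees $13$, $14$ and $15$ that lie on a quadric. A proof of the whole conjecture is claimed in \cite{Wa}; the later literature treats it as open, and we do not use that claim.

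These verifications compare $h^1(\mathcal I_C(5))$ with the codimension of the locus of curves on which it jumps. Curves on hypersurfaces of low degree are an obstacle to that method. For instance, curves in hyperplanes make the incidence scheme of curves and quintics reducible for every $d\ge12$ \cite[Prop.~3.2]{JK2}, and in \cite{BF} they need a separate case analysis.

Every rational curve of degree at most $11$ lies on a cubic. In this paper we extend the theorem of \cite{Co10} by bounding the degree of a hypersurface containing the curve, instead of the degree of the curve itself. Theorem~\ref{main} includes the following statement.

\medskip
{\it On a very general quintic threefold, no rational curve of degree $d\ge12$ lies in a hyperplane, and no smooth one lies on a quadric or on a cubic with finitely many singular points.}
\medskip

In particular, {\it every} hyperplane section of $F$ contains only finitely many rational curves. This may be compared with Xu's theorem \cite{Xu} that a {\it very general} quintic surface contains none.

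We do not prove the full conjecture in any new degree. The natural goal for our method is the class of all curves on hypersurfaces of degree at most $4$, where the bound should be $d\le17$. We fall short of it in two respects: quartics are not covered, and for singular curves and singular cubics we need the conditions in Theorem~\ref{main}(c).

The proof starts from the variational method of Clemens, Ein and Voisin \cite{Cl2,Ein,Vo}. Suppose $C\subset F\cap Q$. With $Q$ held fixed, $C$ follows the deformations of $F$ in all but at most $34$ directions. So the module of obstructions to deforming $C$ is small in degree $5$, however large $d$ is. We show that it remains small in lower degrees, by differentiating with respect to a general hyperplane. This device is familiar from the lifting problem for space curves; see \cite{Gr,Me}. It follows that the normal bundle of $C$ in $Q$ is very unbalanced. An argument of Grauert--M\"ulich type, in the spirit of \cite{LRT}, then puts $C$ on a projection of a surface of minimal degree, and $Q$ contains too few of these.

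We work over $\CC$. A {\it rational curve} is an integral curve with normalization $\PP^1$. We write $P_i$ for the forms of degree $i$ on $\PP^4$, and use one letter for a form and its hypersurface. We set $B_n:=H^0(\OO_{\PP^1}(n))$, and $\OO(n)$ always refers to $\PP^1$. The Hilbert function of $X\subset\PP^4$ is $h_X$, and $a_+:=\max(a,0)$. The {\it normal bundle} of a nonconstant map $g$ from $\PP^1$ to a smooth variety $X$ is $g^*T_X/T_{\PP^1}$ modulo torsion.

Section~\ref{sec1} collects the tools, none of which involves the quintic. Section~\ref{sec2} proves the theorem, except for quadrics of rank $3$, which are treated in Section~\ref{sec3}.

\section{General hyperplane sections and special surfaces}\label{sec1}
Let $f\colon\PP^1\to\PP^4$ be birational onto a curve $C$ of degree $d$ whose span has dimension $r\in\{3,4\}$. Through $f$, a form of degree $i$ acts by multiplication $B_n\to B_{n+id}$, and dually $B_n^*\to B_{n-id}^*$.

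\subsection{Uniform position}
Fix an affine coordinate on $\PP^1$. A general $x\in P_1$ vanishes at a set $\Gamma=\Gamma_x$ of $d$ distinct points of the affine line. Identify a function $c\in\CC^\Gamma$ with the functional $\sum c_\gamma\ev_\gamma$. For $n\ge d-1$ this identifies $\CC^\Gamma$ with the kernel of $x\colon B_n^*\to B_{n-d}^*$, and forms act on it by pointwise multiplication.

\begin{Lemma}\label{uniform}
Let $K\subset\CC^{\Gamma_x}$ be a subspace of dimension $\rho>0$ that varies algebraically with $x$ over a dense open subset of $P_1$. For general $x$,
\[
\dim P_iK\ge\min(d,\rho+h_\Gamma(i)-1).
\]
\end{Lemma}

\begin{proof}
This is Castelnuovo's argument. The monodromy of $\Gamma_x$ is the full symmetric group \cite{Ha}. Hence $K$ maps isomorphically onto the functions on any $\rho$ points of $\Gamma$, and $P_i|_\Gamma$ does so for any $h_\Gamma(i)$ points. Take $\min(d,\rho+h_\Gamma(i)-1)$ points and single out one of them, $\gamma$. Divide the others into two sets, of sizes less than $\rho$ and less than $h_\Gamma(i)$. A product of an element of $K$ and a form then vanishes on both sets but not at $\gamma$.
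\end{proof}

Applying the lemma to $K=P_i|_\Gamma$ gives the first of the following inequalities. The second comes from multiplication by $x$.
\begin{equation}\label{cast}
h_\Gamma(i+1)\ge\min(d,h_\Gamma(i)+r-1),\qquad h_C(i+1)\ge h_C(i)+h_\Gamma(i+1).
\end{equation}
So if $r=4$ and $d\ge12$, then $h_\Gamma(1),\dots,h_\Gamma(4)$ are at least $4,7,10,12$.

\subsection{Differentiating with respect to the hyperplane}
\begin{Lemma}\label{growth}
Let $D\subset B_n^*$ be a subspace, with $n\ge d-1$. Suppose that for general $x\in P_1$ the kernel $K$ of $x$ on $D$ has dimension $\rho>0$. Then for every $k\ge1$,
\[
\dim D-\rho\ \ge\ \sum_{i=1}^k\min(d,\rho+h_\Gamma(i)-1)-\bigl((k+1)d-1-n\bigr)_+.
\]
\end{Lemma}

\begin{proof}
Extend an element of $K$ to a local holomorphic section $\varepsilon(x)=\sum c_\gamma(x)\ev_{\gamma(x)}$ of the bundle of kernels. All derivatives of $\varepsilon$ lie in the fixed space $D$. The derivative of the root $\gamma(x)$ in the direction $y\in P_1$ is $-y(\gamma)/x'(\gamma)$. So $\partial_{y_1}\cdots\partial_{y_i}\varepsilon$ is the functional
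\[
g\longmapsto\sum_\gamma\frac{c_\gamma\,y_1(\gamma)\cdots y_i(\gamma)}{(-x'(\gamma))^i}\,g^{(i)}(\gamma)+(\text{terms in lower derivatives of $g$ on $\Gamma$}).
\]
Consider the $(k+1)d$-dimensional space of distributions of order at most $k$ supported on $\Gamma$, filtered by order. Let $\widehat D$ be the preimage of $D$ in it. The formula shows that the $i$th graded piece of $\widehat D$ has dimension at least $\dim P_iK$. Hence $\dim\widehat D\ge\sum_{i=0}^k\dim P_iK$. By Hermite interpolation, the map from these distributions to $B_n^*$ has kernel of dimension $((k+1)d-1-n)_+$. Now apply Lemma~\ref{uniform}.
\end{proof}

\begin{Lemma}\label{lift}
If $d\ge12$ and $h_C(3)\ge31$, then $h_\Gamma(2)\ge9$ and $h_\Gamma(3)\ge12$.
\end{Lemma}

\begin{proof}
A quadric containing $C$ would give five cubics, so $h_C(2)=15$. Let $D\subset B_{2d}^*$ be the annihilator of $P_2$, and put $h:=h_\Gamma(2)\le10$. Then $\dim D=2d-14$ and $\rho=d-h>0$. Lemma~\ref{growth} with $k=1$ gives $2d-14\ge2(d-h)+3$, so $h\ge9$. The second bound follows from \eqref{cast}.
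\end{proof}

\subsection{Special surfaces}
Call an irreducible surface in $\PP^4$ {\it special} if it has degree $4$, or if it is swept out by a family of lines parametrized by a rational curve.

\begin{Lemma}\label{surf}
Let $\widetilde Y$ be a resolution of an irreducible surface $Y\subset\PP^4$, and let $H$ be the hyperplane class. Let $g\colon\PP^1\to\widetilde Y$ have $H$-degree $d>0$ and normal bundle $\OO(n)$. If $n\ge d$, then $Y$ is special. If $n\ge2d-1$, then $Y$ is a plane.
\end{Lemma}

\begin{proof}
Let $K$ be the canonical class and assume $n\ge d$. The bundle $g^*T_{\widetilde Y}$ is ample, so $\widetilde Y$ is rational and the class of $g$ is nef. Since $-K\cdot g\ge n+2$, we have $h^0(K+H)=0$. As $h^1(K)=0$, a general member of $|H|$ is a smooth rational curve, and so $h^0(H)=H^2+2$. Thus $|H|$ maps $\widetilde Y$ birationally onto a surface of minimal degree: a plane, a rational normal scroll or the Veronese surface. Its projection $Y$ has the same degree and is special.

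If $Y$ is not a plane, Riemann--Roch gives $h^0(K+2H)\ge H^2-1>0$. Then $(K+2H)\cdot g\ge0$, so $n\le2d-2$.
\end{proof}

\begin{Lemma}\label{cubic}
A smooth cubic threefold contains no special surface. Outside a closed subset of codimension at least $4$ in $P_3$, a cubic contains at most countably many.
\end{Lemma}

\begin{proof}
On a smooth cubic the degree of every surface is divisible by $3$. Its surface of lines has globally generated cotangent bundle \cite{CG}, so contains no rational curve.

Write a cubic singular at $o=(1:0:0:0:0)$ as $Q=x_0q+c$, and let $\Delta:=\{q=c=0\}\subset\PP^3$. Outside codimension $3$ in the $30$-dimensional space of pairs $(q,c)$, the curve $\Delta$ is integral, of geometric genus at least $2$, with planar singularities. Indeed, quadrics of rank at most $2$ have codimension $3$. On an irreducible quadric the curves $\Delta$ form a $\PP^{15}$. There the nonintegral curves have dimension $12$, attained when a line splits off. The integral curves of genus $g\le1$ have dimension at most $-K\cdot\Delta+g-1\le12$. A nonplanar singularity requires $c$ to be singular at the vertex of $q$, which is four conditions. As $o$ varies, the excluded cubics form a set of dimension at most $27+4=31$ in $P_3=\CC^{35}$.

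Let $(q,c)$ be a pair that is not excluded. Projection from $o$ identifies $Q\setminus\{q=0\}$ with $\PP^3\setminus\{q=0\}$, and $Q\cap\{q=0\}$ is the integral cone over $\Delta$. So the class group of $Q$ is generated by the hyperplane class, and $Q$ contains no surface of degree $4$.

The lines of $Q$ through $o$ form a one-dimensional family. Any other line of $Q$ projects to a line on which $q$ is nonzero and divides $c$, and it is recovered from its image by $x_0=-c/q$. That image is spanned by a subscheme of length $2$ of $\Delta$, and the nonreduced such subschemes form a one-dimensional family. Hence each component of the variety of lines has dimension at most $1$ or is birational to $\operatorname{Sym}^2\Delta$. The latter surface is not uniruled, so contains at most countably many rational curves.
\end{proof}

For a base-point-free subspace $U\subset B_e$, let $M_U$ be the kernel of $U\otimes\OO\to\OO(e)$.

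\begin{Lemma}\label{syz}
Let $r=4$, let $U$ be spanned by three general linear forms $x,y,z$, and write $M_U=\OO(-\mu)\oplus\OO(\mu-d)$ with $\mu\le d/2$. If $3\mu<d$, then $C$ lies on a special surface that is contained in every cubic through $C$.
\end{Lemma}

\begin{proof}
Let $x\sigma_1+y\sigma_2+z\sigma_3=0$ be the syzygy of degree $\mu\ge1$. It is unique up to scale, and the $\sigma_i$ have no common zero. Since $x,y,z$ are general, it varies holomorphically with them. Differentiating gives $w\sigma_i\in UB_\mu$ for all $w\in P_1$ and all $i$.

Consider the extension
\[
0\to M_U\to M_{P_1}\to(P_1/U)\otimes\OO\to0.
\]
Its connecting map sends $w$ to its class in $H^1(M_U)=B_d/U$. We have just seen that each $\sigma_i$ kills this class, since $H^1(M_U(\mu))=B_{d+\mu}/UB_\mu$. So the $\sigma_i$ kill its image in $H^1(\OO(\mu-d))=B_{d-\mu-2}^*$. They generate $B_{d-\mu-2}$, because $d-\mu-2\ge2\mu-1$. The image is therefore zero, and the surjection $M_U\to\OO(\mu-d)$ extends to $M_{P_1}$.

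Dually, $\OO(d-\mu)$ is a subbundle of $\OO^5/\OO(-d)$. Its preimage in $\OO^5$ has rank $2$ and degree $-\mu$. It defines a rational family of lines sweeping out a surface of degree at most $\mu$ through $C$. Since $d>3\mu$, B\'ezout's theorem gives the last assertion.
\end{proof}

\subsection{An integrability criterion}
\begin{Lemma}\label{fol}
Let $\widetilde Q$ be a resolution of a hypersurface $Q\subset\PP^4$. Let $\Psi$ be an irreducible family of maps $g\colon\PP^1\to\widetilde Q$ of degree $d$ that sweep out $\widetilde Q$, and put $\kappa:=-K_{\widetilde Q}\cdot g-2$. Fix $e\in\{d,2d\}$. Suppose that for general $g$, with normal bundle $E$, there are a subbundle $\OO(n)\subset E$, a nonzero $t\in H^0(\OO(n-e))$ and a base-point-free $U\subset B_e$ such that
\begin{enumerate}
\item $Ut$ lies in the image of $T_g\Psi\to H^0(E)$;
\item every summand of $M_U$ has degree greater than $\kappa-2n$;
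\item $\kappa-n<e$.
\end{enumerate}
Then the general curve of the family lies on a special surface in $Q$, which is a plane if $e=2d$.
\end{Lemma}

\begin{proof}
By (2), $2n>\kappa\ge\deg E$, so $\OO(n)$ is the unique summand of largest degree. Let $\ev\colon\Psi\times\PP^1\to\widetilde Q$ be evaluation, and let $\partial$ be a local coordinate vector field on $\PP^1$. Shrink $\Psi$ so that it is smooth and the following hold. First, $\ev_*\partial=u\tau$, where $\tau$ vanishes nowhere and $u$ defines the ramification divisor $R$. Second, the quotients $E/\OO(n)$ form a line bundle $\mathcal L$, with a surjection $\alpha\colon\ev^*T_{\widetilde Q}\to\mathcal L$. Third, the tangent vectors $\xi$ with $\alpha(\ev_*\xi)=0$ on all of $\PP^1$ form a subbundle $\mathcal D\subset T_\Psi$. We show that $\mathcal D$ is integrable.

Write $\alpha$ in local coordinates on $\widetilde Q$, so that vector fields on $\Psi\times\PP^1$ act on its coefficients. For vector fields $\xi,\xi'$ killed by $\alpha\circ\ev_*$,
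\[
b(\xi,\xi'):=\alpha(\ev_*[\xi,\xi'])=(\xi'\alpha)(\ev_*\xi)-(\xi\alpha)(\ev_*\xi').
\]
This skew form is linear over functions. Also $b(\partial,\xi)=0$ for $\xi\in\mathcal D$, since $\partial$ commutes with vector fields on $\Psi$.

Restrict to $\{g\}\times\PP^1$, and let $\mathcal K$ be the kernel of $\mathcal D_g\otimes\OO\to\OO(n)$. A local section $\xi$ of $\mathcal K$ has $\ev_*\xi=c\tau$ for some function $c$. Then $\zeta:=u\xi-c\partial$ has $\ev_*\zeta=0$, and
\[
u\,b(\xi,\xi')=b(\zeta,\xi')=-(\zeta\alpha)(\ev_*\xi').
\]
Moreover $\zeta\alpha$ kills $\tau$, since $b(\zeta,\partial)=0$. So $b$ induces a bundle map
\[
\beta\colon\mathcal K\to\mathcal Hom(\OO(n),\mathcal L(R))=\OO(\kappa-2n).
\]
Suppose $\beta\ne0$. Then $\mathcal G:=(\mathcal D_g\otimes\OO)/\ker\beta$ is a globally generated bundle of rank $2$ and degree at most $\kappa-n$. By (1), we may lift $Ut$ to a subspace of $\mathcal D_g$, which embeds $M_U$ in $\mathcal K$. By (2), $\beta$ vanishes on $M_U$. Hence $\OO(e)$ embeds in $\mathcal G$, so $\deg\mathcal G\ge e$, contrary to (3). Therefore $\beta=0$. As $\mathcal K$ has corank one, $b$ vanishes on $\mathcal D$, and $\mathcal D$ is integrable.

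Let $\Lambda$ be a small leaf through $g$. On $\Lambda\times\PP^1$ the map $\ev$ has rank at most $2$, with equality at $(g,p)$ for general $p$. Near that point its image is a smooth surface germ $\{\varphi=0\}$ at $o:=g(p)$. Consider the pairs $(g',p')\in\Psi\times\PP^1$ such that $g'(p')=o$ and the Taylor series of $\varphi\circ g'$ at $p'$ vanishes. They form a Zariski-closed set. Near $(g,p)$ it contains the fibre of $\Lambda\times\PP^1$ over $o$. The curve moves along that fibre, because some nonzero element of $Ut$ vanishes at $p$. So a component of this set sweeps out an algebraic surface $Y$ containing the germ. By analytic continuation, $Y$ contains all the curves of $\Lambda$.

Near a general point of $\Lambda$, the maps lift in a family to a resolution of $Y$. There the sections in (1) come from the normal bundle of the lift, which thus has degree at least $e$. Lemma~\ref{surf} applies to the image of $Y$ in $Q$.
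\end{proof}

\section{Rational curves on hypersurfaces of degree at most $3$}\label{sec2}
\begin{thm}\label{main}
Let $C$ be a rational curve on a very general quintic threefold $F$. Assume one of the following.
\begin{enumerate}
\item[(a)] $C$ lies in a hyperplane.
\item[(b)] $C$ is smooth and lies on a quadric.
\item[(c)] $C$ lies on a hypersurface $Q$ of degree at most $3$ with finitely many singular points. At each singular point of $C$, if there are any, $Q$ is smooth and $F\cap Q$ is smooth or has a rational double point.
\end{enumerate}
Then $\deg C\le11$. Hence $F$ contains only finitely many such curves in all degrees together, and each is either smooth with normal bundle $\OO(-1)\oplus\OO(-1)$ or a six-nodal plane quintic.
\end{thm}

Condition (c) holds for every rational curve on a smooth surface of degree at most $15$ in $F$. The last sentence of the theorem follows from the degree bound and \cite[Thm.~0.1]{Co11}. That result says that for $d\le11$ the incidence scheme of smooth rational curves and quintics is irreducible, and that on a general $F$ every rational curve of degree $d$ is of one of the two kinds above. Irreducibility also implies that the smooth curves have maximal rank, and span $\PP^4$ when $d\ge4$ \cite[Prop.~2.2]{JK2}. This gives sharp bounds in cases (a) and (b).

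\begin{cor}
The rational curves in the hyperplane sections of a very general quintic threefold are its lines, conics, twisted cubics and six-nodal plane quintics. A smooth rational curve on it lies on a quadric if and only if its degree is at most $6$.
\end{cor}

\subsection{Initial reductions}
Fix $d\ge12$. Suppose that the quintics containing a curve of degree $d$ as in the theorem are Zariski dense in $P_5$. We will reach a contradiction.

A smooth quintic contains no plane, so $C$ spans a space of dimension $r\ge3$. Every hyperplane section of a general quintic has at worst rational double points \cite[p.~733]{MSV}. So if $r=3$, then (c) holds with $Q$ of degree $m=1$. If $r=4$, then (c) holds with $Q$ of degree $m\in\{2,3\}$, unless $C$ is smooth and the quadrics containing it all have rank $3$. In that last case we put $m=2$. Everything before Lemma~\ref{degree} applies to it, and we finish it in Section~\ref{sec3}.

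Stratify the space of maps by the values $h_C(m)$ and $h_C(5)$. We find a smooth irreducible family $M$ of birational parametrizations $f$ such that the vector bundle
\[
\Phi:=\{(f,F,Q)\in M\times P_5\times P_m\mid F(f)=Q(f)=0\}
\]
over $M$ dominates $P_5$. We may assume its general point satisfies our hypothesis, since (c) is an open condition on $(F,Q)$ for fixed $C$.

Fix a general point $(f,F,Q)$ of $\Phi$. A tangent vector there is a triple $(t,A,A')$ with
\begin{equation}\label{tangent}
dF(t)=-A,\qquad dQ(t)=-A'\qquad\text{on }\PP^1.
\end{equation}
By generic smoothness, every $A\in P_5$ occurs. Let $j$ be the codimension of the image of $\Phi\to P_m$, and let $\Psi$ be the component through our point of the fibre over $Q$. Let $W\subset P_5$ be the image of the tangent space of $\Psi$, that is, the set of $A$ occurring with $A'=0$. The vectors $(0,0,A')$ with $A'\in I_{C,m}$ are tangent to $\Phi$. So $P_5/W$ is a quotient of the space of all occurring $A'$ modulo $I_{C,m}$, and
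\begin{equation}\label{codimW}
\dim P_5/W\le h_C(m)-j.
\end{equation}
Note that $h_C(m)$ is at most $4$, $14$, $34$ for $m=1,2,3$.

The singularities of $Q$ are canonical. This is clear for quadrics of rank at least $3$ and for the cone over a smooth cubic surface. At a double point of a cubic with isolated singularities, a general hyperplane section is a normal cubic surface that is not a cone. So the point is compound Du Val, hence canonical \cite{Re}.

Choose a resolution $\widetilde Q\to Q$ that is an isomorphism over the smooth locus. Near our general point, the maps of $\Psi$ lift to $\widetilde Q$ in a family. Write the normal bundle of the lift of $f$ as
\[
E=\OO(n_1)\oplus\OO(n_2),\qquad n_1\le n_2.
\]
With $\kappa$ as in Lemma~\ref{fol}, we have
\begin{equation}\label{degE}
n_1+n_2\le\kappa\le(5-m)d-2.
\end{equation}
The map $dF\colon E\to\OO(5d)$ is nonzero, because $W\not\subset I_C$ by \eqref{codimW}.

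\subsection{The locus swept out by the curves}
\begin{Lemma}\label{sweep}
The curves of $\Psi$ sweep out $Q$. In particular $n_1\ge0$.
\end{Lemma}

\begin{proof}
Since $W\not\subset I_C$, the curves move. Suppose they sweep out only a surface $Y$, and let $\OO(n)$ be the normal bundle of the lift of $f$ to a resolution of $Y$. On it, $dF$ is multiplication by a nonzero $p\in B_{5d-n}$, and $p$ divides $A(f)$ for all $A\in W$. As $Y$ is not a plane, Lemma~\ref{surf} gives $\deg p\ge3d+2$.

Let $h(i)$ be the codimension in $P_i$ of the forms whose pullback is divisible by $p$. Multiplication by a general linear form shows that $h$ is nondecreasing, and $h(3)=h_C(3)$. Thus
\[
h_C(3)\le h(4)\le h(5)\le\dim P_5/W\le h_C(m)-j.
\]
This forces $m=3$ and $j=0$, so $Q$ is smooth. It also gives $h(4)<h_C(4)$, so $\deg p\le4d$ and $n\ge d$. Then $Y$ is special by Lemma~\ref{surf}, contrary to Lemma~\ref{cubic}.

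Finally, since the curves sweep out $Q$, global sections generate $E$ at a general point.
\end{proof}

\subsection{The module of obstructions}
Put $S:=F\cap Q$. Let $Z$ be the part of the zero divisor of $dF\colon E\to\OO(5d)$ that lies over smooth points of $C$. We view $Z$ as a subscheme of $\PP^4$. Let $J_i\subset P_i$ consist of the forms $A$ that vanish on $Z$ and satisfy the following condition at each singular point of $C$:
\begin{equation}\label{local}
A=-dF(v)\text{ on $S$, for some germ $v$ of a vector field on $Q$.}
\end{equation}
(We dehomogenize forms locally.) Condition \eqref{local} says that $A$ vanishes on the singular scheme of $S$ at that point. So $J$ is the ideal of a finite scheme. Put $\ell:=\dim P_5/J_5$; then $\dim P_i/J_i\le\ell$ for $i\le5$.

Define an invertible subsheaf $L\subset\ker(dF|_E)$ as follows. Over smooth points of $C$ it is the whole kernel. Over a singular point it is the image in $E$ of the pullback of $T_{\widetilde S}$, where $\widetilde S$ is the minimal resolution of the germ of $S$.

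Let $A\in J_i$. An {\it admissible lift} of $A$ is a local section $t$ of $E((i-5)d)$ with $dF(t)=-A$ which, over singular points of $C$, is congruent modulo $L$ to $f^*v$ for some $v$ as in \eqref{local}. Such lifts exist locally. Two choices of $v$ differ by a vector field tangent to $S$, and this lifts to $\widetilde S$ \cite[Prop.~1.2]{BW}. So the admissible lifts form a torsor under $L((i-5)d)$. Its class defines maps
\[
\ob\colon J_i\to H^1(L((i-5)d))=B^*_{(5-i)d-\deg L-2},
\]
which commute with multiplication by forms. Let $\fa_i$ be the kernel and $D_i$ the image, and put $c_i:=\dim P_i/\fa_i$. By construction,
\begin{equation}\label{section}
\text{each }A\in\fa_i\text{ has a global admissible lift in }H^0(E((i-5)d)).
\end{equation}

\begin{Lemma}\label{adm}
If $(t,A,0)$ is tangent to $\Psi$, then $A\in J_5$ and the image of $t$ in $H^0(E)$ is an admissible lift of $A$. In particular $W\subset\fa_5$.
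\end{Lemma}

\begin{proof}
Over smooth points of $C$ this follows from \eqref{tangent}. Near a general point of $\Psi$, the singular points of $C$ move in sections along which the singularity type of $S$ is constant. Rational double points have no moduli, so the family of germs of $S$ is analytically a product. The maps $f$ lift in a family to the minimal resolutions, again because our point is general. Differentiating the trivialization gives a vector field $v$ as in \eqref{local}. Then $t-f^*v$ is the derivative of a family of arcs in the fixed surface $\widetilde S$, so its image lies in $L$.
\end{proof}

Put $\eta:=\dim\fa_5/W$. For $i\le4$, let $\rho_i$ be the dimension of the kernel of a general linear form $x\colon D_i\to D_{i+1}$. From \eqref{codimW} and the definitions,
\begin{equation}\label{count}
c_5+\eta+j\le h_C(m),\qquad c_i\le c_5+\rho_4+\dots+\rho_i.
\end{equation}
By \eqref{degE} and Lemma~\ref{sweep}, $E((m-5)d)$ has no sections. So $\fa_m\subset I_C$ by \eqref{section}, whence $c_m\ge h_C(m)$ and
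\begin{equation}\label{etaj}
\eta+j\le\rho_4+\dots+\rho_m.
\end{equation}

The next lemma says that whatever negativity $L$ loses at the singularities of $S$ is paid for by $\ell$.

\begin{Lemma}\label{degree}
Under hypothesis (c), $\deg L\le\ell-md-2$.
\end{Lemma}

\begin{proof}
Let $N$ be the normal bundle of $f$ in $\PP^4$. Write $dQ=u\theta$ on $N$, where $\theta$ vanishes nowhere and $u$ is a binary form with divisor $Z_Q$. Then $E\subset E^+:=\ker\theta$. Let $Z^+$ be the part of the zero divisor of $dF|_{E^+}$ over smooth points of $C$, and put $Z_S:=Z_Q+Z^+$. All these divisors embed in $\PP^4$.

Contraction with the residue form of $S$ identifies $L$ generically with $\omega_{\PP^1}(-md)$. Over singular points of $C$ it maps $L$ into $\omega_{\PP^1}(-md)$, because that form is regular on $\widetilde S$. Over smooth points, taking determinants gives
\[
L=\omega_{\PP^1}(-md)(Z-G)\ \subset\ \ker(dF|_{E^+})=\omega_{\PP^1}(-md)(Z_S),
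\]
where $G\ge0$ is the pullback of the discrepancy divisor of $\widetilde Q$. So $\deg L+md+2\le\deg\min(Z,Z_S)$. It therefore suffices to show that $Z_S$ imposes independent conditions on $P_m$.

First, $Z_Q$ does so. For $m\le2$ its length is at most $1$. For $m=3$ it lies in the finite intersection of four general combinations of the partials of $Q$. It is a proper subscheme of this intersection. Otherwise the five partials would be linearly dependent, $Q$ would be a cone, and the intersection would not be curvilinear. By the Cayley--Bacharach theorem, a proper subscheme of a complete intersection of four quadrics imposes independent conditions on cubics.

On $Z^+$ we have $dF=w\theta$ for some function $w$. In \eqref{tangent}, the form $A'=-u\theta(t)$ vanishes on $Z_Q$, and its restriction to $Z_S$ determines $A=-w\theta(t)$ on $Z^+$. Since every $A$ occurs,
\[
h_{Z^+}(5)\le h_{Z_S}(m)-\deg Z_Q\le h_{Z^+}(m).
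\]
The Hilbert function of a finite scheme increases strictly until it reaches the length. So all three terms equal $\deg Z^+$, and $h_{Z_S}(m)=\deg Z_S$.
\end{proof}

Since $\ell\le c_5\le h_C(m)\le md+1$, we get $\deg L<0$. Global admissible lifts in degree $5$ are therefore unique. By Lemma~\ref{adm},
\begin{equation}\label{move}
\text{the global admissible lift of any }A\in W\text{ lies in the image of }T_f\Psi.
\end{equation}
Next, $D_4\subset B_n^*$ with $n\ge(m+1)d-\ell\ge d-1$. We have $c_5=\ell+\dim D_5\ge\ell+\dim D_4-\rho_4$. So Lemma~\ref{growth} with $k=m$ gives our main estimate:
\begin{equation}\label{key}
c_5\ge\sum_{i=1}^m\min(d,\rho_4+h_\Gamma(i)-1)\qquad\text{if }\rho_4>0.
\end{equation}
Finally, $P_1$ carries the kernel of $x$ on $D_i$ into its kernel on $D_{i+1}$. By Lemma~\ref{uniform},
\begin{equation}\label{drop}
\rho_i=0\text{ for all }i\le3\qquad\text{if }\rho_4<r.
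\end{equation}

\subsection{Proof of Theorem~\ref{main} under hypothesis (c)}
\begin{Case}
Suppose $m=1$.
\end{Case}
Here $r=3$ and $c_5\le4$. By \eqref{key}, $\rho_4\le2$. By \eqref{drop} and \eqref{count}, $c_2\le6$, while $h_C(2)\ge9$ by \eqref{cast}. So $\fa_2\not\subset I_C$, and \eqref{section} gives $n_2\ge3d$. But $E$ is a quotient of $\OO(d)^4$, so $n_1\ge d$. This contradicts \eqref{degE}.

\begin{Case}
Suppose $m=2$.
\end{Case}
If $\rho_4\ge3$, then \eqref{key} gives $c_5\ge6+9>14$. So $\rho_4\le2$ and $\rho_3=\rho_2=0$, and $\eta\le2$ by \eqref{etaj}. Let $x,y$ be general linear forms and $U:=\langle x^2,xy,y^2\rangle$. The forms $A\in\fa_3$ with $UA\subset W$ have codimension in $P_3$ at most
\[
c_3+3\eta\le h_C(2)+2+2\eta\le h_C(2)+6<h_C(3).
\]
So one of them does not vanish on $C$. Its admissible lift $t$ is a nonzero section of $E(-2d)$. Hence $n_2\ge2d$ and $n_1\le d-2$, and $t$ lies in the summand $\OO(n_2-2d)$.

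By \eqref{move}, $Ut$ comes from $T_f\Psi$. Also $M_U=\OO(-d)^2$, while $\kappa-2n_2\le-d-2$ and $\kappa-n_2<2d$. By Lemma~\ref{fol}, $C$ is a plane curve, a contradiction.

\begin{Case}
Suppose $m=3$.
\end{Case}
Write $\rho:=\rho_4$. We first show that
\begin{equation}\label{three}
\eta+j\le3.
\end{equation}
Otherwise $\rho\ge4$, by \eqref{etaj} and \eqref{drop}. Then \eqref{key} gives $c_5\ge7+10+12=29$, so $h_C(3)\ge33$ by \eqref{count}. Lemma~\ref{lift} now improves the estimate to $c_5\ge7+12+12=31$. So $h_C(3)\ge35$, which is impossible.

Next suppose $\rho\ge5$. Then $c_5\ge8+11+12=31$, so Lemma~\ref{lift} applies. If $d\ge13$, we get $\min(d,\rho+3)+26\le34-\eta$, so $\rho=5$ and $\eta=0$. If $d=12$, we get $\min(12,\rho+3)+24\le34-\eta$, so $\rho+\eta\le7$. Together with \eqref{three} and \eqref{cast} for $\rho\le4$, this shows that always
\begin{equation}\label{rho}
\rho+\eta\le7,\qquad\text{and}\qquad2\rho<h_\Gamma(3)\ \text{ if }d\ge13.
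\end{equation}

We claim that $C$ lies on a special surface in $Q$. Let $U=\langle x,y,z\rangle$ and $\mu$ be as in Lemma~\ref{syz}. By that lemma we may assume $\mu\ge d/3$. The forms $A\in\fa_4$ with $UA\subset W$ have codimension in $P_4$ at most
\[
c_4+3\eta\le h_C(3)+\rho+2\eta\le h_C(3)+10<h_C(4).
\]
So one of them has a nonzero admissible lift $t\in H^0(E(-d))$, and $Ut$ comes from $T_f\Psi$ by \eqref{move}. Write $n_2=d+\nu$. By \eqref{degE} and Lemma~\ref{sweep}, $0\le\nu\le d-2$ and $n_1\le d-2$. Thus $H^0(E(-d))=B_\nu$.

We need the bound $\nu\ge d/3$. By \eqref{section}, the pullbacks of the forms in $\fa_4$ lie in $pB_\nu$, where $p$ is the restriction of $dF$ to $\OO(n_2)$. They span a space of dimension at least $h_C(4)-c_4\ge h_\Gamma(4)-\rho$. If $d=12$, this gives $\nu+1\ge5$, as needed.

Let $d\ge13$, and take $\Gamma=\Gamma_x$. Since $\nu<d$ and $p$ has no zero on $\Gamma$, the space $pB_\nu$ injects into $\CC^\Gamma$. Hence $\fa_4|_\Gamma$ has codimension at most $\rho$ in $P_4|_\Gamma$. By \eqref{rho}, there is a nonzero $b\in P_3|_\Gamma$ with $yb,zb\in\fa_4|_\Gamma$. Write $yb=pg_1$ and $zb=pg_2$ on $\Gamma$, with $g_1,g_2\in B_\nu$ nonzero. Then $zg_1-yg_2$ vanishes on $\Gamma$, so it equals $xg_0$ for some $g_0\in B_\nu$. This is a syzygy of degree $\nu$ among $x,y,z$, so $\nu\ge\mu\ge d/3$.

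It follows that
\[
\kappa-2n_2\le-2\nu-2<-2d/3\le\mu-d,\qquad\kappa-n_2<d.
\]
Lemma~\ref{fol} with $e=d$ proves the claim.

The claim holds for the general curve of $\Psi$, and these curves sweep out $Q$. But $j\le3$, so by Lemma~\ref{cubic} the cubic $Q$ contains only countably many special surfaces. This contradiction proves the theorem under (c), and so under (a). \qed

\section{Quadrics of rank three}\label{sec3}
It remains to treat a smooth curve $C$ spanning $\PP^4$ when the general quadric $Q$ of our family has rank $3$. Such quadrics have codimension $3$, so $j\ge3$ and $\ell\le c_5\le11$. Since $C$ is smooth, $J$ is the ideal of $Z$ and $L=\ker(dF|_E)$. By \eqref{degE},
\[
\ell=h_Z(5),\qquad\deg L\le\deg Z-2d-2.
\]
We show that $\rho_4\le2$. If $\deg Z=\ell$, the conclusion of Lemma~\ref{degree} holds, and \eqref{key} gives this bound as before. So suppose $\deg Z>\ell$. Then $\ell\ge6$, and we claim that
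\begin{equation}\label{lengthZ}
\deg Z\le d+\ell-6.
\end{equation}

If $Z$ lies in a hyperplane, this follows from $\deg Z\le d$. Otherwise $h_Z(1)=5$, so the first difference of $h_Z$ is at most $1$ in some degree between $2$ and $5$. By Macaulay's theorem it is at most $1$ from then on. Let $s\ge5$ be the largest degree in which $Z$ fails to impose independent conditions. Then $\deg Z=\ell+s-4$, and we must show $s\le d-2$. This is clear for $s=5$. For $s\ge6$ we have $\deg Z\le s+7\le2s+1$. A scheme of length at most $2s+1$ that fails to impose independent conditions in degree $s$ has a collinear subscheme of length $s+2$ \cite[Lemma~34]{BGI}. As $Z\subset C$, we get $s+2\le d$, which proves \eqref{lengthZ}.

Thus $D_4\subset B_n^*$ with $n\ge2d-(\ell-6)\ge d-1$. If $\rho_4>0$, Lemma~\ref{growth} with $k=1$ gives
\[
11\ge c_5\ge\ell+\min(d,\rho_4+3)-(\ell-6),
\]
so $\rho_4\le2$ here too.

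In both situations $n\ge d-1$, which is all that \eqref{drop} requires. So $\rho_3=\rho_2=0$, and \eqref{etaj} gives $j\le2$. This contradicts $j\ge3$ and completes the proof of Theorem~\ref{main}. \qed

\begin{thebibliography}{99}
\bibitem{Ba} E. Ballico, {\it Non-existence of smooth rational curves of degree $d=13,14,15$ contained in a general quintic hypersurface of $\PP^4$ and in some quadric hypersurface}.
\bibitem{BF} E. Ballico and C. Fontanari, {\it Finiteness of rational curves of degree $12$ on a general quintic threefold}, arXiv:1607.07994.
\bibitem{BGI} A. Bernardi, A. Gimigliano and M. Id\`a, {\it Computing symmetric rank for symmetric tensors}, J. Symbolic Comput. {\bf 46} (2011).
\bibitem{BW} D. Burns and J. Wahl, {\it Local contributions to global deformations of surfaces}, Invent. Math. {\bf 26} (1974).
\bibitem{Cl} H. Clemens, {\it Curves on higher-dimensional complex projective manifolds}, Proc. ICM (Berkeley, 1986).
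\bibitem{Cl2} H. Clemens, {\it Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. {\bf 19} (1986).
\bibitem{CG} H. Clemens and P. Griffiths, {\it The intermediate Jacobian of the cubic threefold}, Ann. of Math. {\bf 95} (1972).
\bibitem{Co10} E. Cotterill, {\it Rational curves of degree $10$ on a general quintic threefold}, Comm. Algebra {\bf 33} (2005); arXiv:math/0412002.
\bibitem{Co11} E. Cotterill, {\it Rational curves of degree $11$ on a general quintic threefold}, Q. J. Math. {\bf 63} (2012); arXiv:0711.2758.
\bibitem{Ein} L. Ein, {\it Subvarieties of generic complete intersections}, Invent. Math. {\bf 94} (1988).
\bibitem{Gr} M. Green, {\it Generic initial ideals}, in Six Lectures on Commutative Algebra, Birkh\"auser, 1998.
\bibitem{Ha} J. Harris, {\it Curves in projective space}, Presses de l'Universit\'e de Montr\'eal, 1982.
\bibitem{JK} T. Johnsen and S. Kleiman, {\it Rational curves of degree at most $9$ on a general quintic threefold}, Comm. Algebra {\bf 24} (1996).
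\bibitem{JK2} T. Johnsen and S. Kleiman, {\it Toward Clemens' conjecture in degrees between $10$ and $24$}, Serdica Math. J. {\bf 23} (1997); arXiv:alg-geom/9601024.
\bibitem{Katz} S. Katz, {\it On the finiteness of rational curves on quintic threefolds}, Compositio Math. {\bf 60} (1986).
\bibitem{LRT} B. Lehmann, E. Riedl and S. Tanimoto, {\it Non-free sections of Fano fibrations}, 2023.
\bibitem{MSV} C. McCrory, T. Shifrin and R. Varley, {\it The Gauss map of a generic hypersurface in $\PP^4$}, J. Differential Geom. {\bf 30} (1989).
\bibitem{Me} E. Mezzetti, {\it Differential-geometric methods for the lifting problem and linear systems on plane curves}, arXiv:alg-geom/9309005.
\bibitem{Ni} P. Nijsse, {\it Clemens' conjecture for octic and nonic curves}, Indag. Math. {\bf 6} (1995).
\bibitem{Re} M. Reid, {\it Canonical $3$-folds}, in Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers, 1980.
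\bibitem{Va} I. Vainsencher, {\it Enumeration of $n$-fold tangent hyperplanes to a surface}, J. Algebraic Geom. {\bf 4} (1995).
\bibitem{Vo} C. Voisin, {\it On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. {\bf 44} (1996).
\bibitem{Wa} B. Wang, {\it Rational curves on generic quintic threefolds}, arXiv:1202.2831.
\bibitem{Xu} G. Xu, {\it Subvarieties of general hypersurfaces in projective space}, J. Differential Geom. {\bf 39} (1994).
\end{thebibliography}
\end{document}
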